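# One completed square proves the tracial characterizations of Schwarz maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Müller-Hermes characterized generalized Schwarz maps, and maps satisfying the Schwarz inequality, by two tracial inequalities. We derive both directions of both theorems from one identity, with no unitality or invertibility assumption. The proof uses no convex duality, semicontinuity, Schur complement lemma or perturbation of the map. It also shows that test matrices of rank at most two suffice. Rank one does not.

## 1. The theorems and their known proofs

Let $M_n$ denote the complex $n\times n$ matrices, and let $\phi:M_n\to M_m$ be a positive linear map. Then $\phi(A^*)=\phi(A)^*$. The adjoint $\phi^\dagger:M_m\to M_n$, defined by
$$\operatorname{Tr}[\phi(A)^*K]=\operatorname{Tr}[A^*\phi^\dagger(K)],$$
is also positive.

For $X\ge0$, the Moore–Penrose inverse $X^+$ is obtained by inverting the nonzero eigenvalues of $X$. Thus $XX^+$ is the orthogonal projection onto $\operatorname{ran}X$.

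Call a pair $(K,X)$ in $M_m$ *admissible* if $X\ge0$ and $\ker X\subseteq\ker K^*$. The kernel condition says that $\operatorname{ran}K\subseteq\operatorname{ran}X$. So the admissible pairs are exactly the pairs $(XB,X)$ with $X\ge0$ and $B\in M_m$.

The two main results of Carlen and Müller-Hermes are the following.

**Theorem A** ([1, Theorem 3]). *A positive map $\phi$ is a generalized Schwarz map, meaning that*
$$\begin{pmatrix}\phi(I)&\phi(A)\\ \phi(A)^*&\phi(A^*A)\end{pmatrix}\ge0\qquad\text{for all }A\in M_n,$$
*if and only if every admissible pair satisfies*
$$\operatorname{Tr}[\phi^\dagger(K^*X^+K)]\ \ge\ \operatorname{Tr}[\phi^\dagger(K)^*\phi^\dagger(X)^+\phi^\dagger(K)].$$

**Theorem B** ([1, Theorem 4]). *A positive map $\phi$ satisfies the Schwarz inequality $\phi(A^*A)\ge\phi(A)^*\phi(A)$ for all $A\in M_n$ if and only if every admissible pair satisfies*
$$\operatorname{Tr}[K^*X^+K]\ \ge\ \operatorname{Tr}[\phi^\dagger(K)^*\phi^\dagger(X)^+\phi^\dagger(K)].$$

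### Known proofs

The only proofs at full strength that I know are those in [1]. Carlen and Zhang [2, §4] call that paper's argument "by far the most direct route" to the inequality in Theorem B. (I have not been able to consult the book [7].)

The proofs in [1] rest on three lemmas:

- the Schur complement criterion for singular blocks (Lemma 1);
- a variational formula for an extended-real-valued version of $\operatorname{Tr}[K^*X^+K]$, which gives its lower semicontinuity (Lemma 5);
- a proof, by regularization and semicontinuity, that either tracial inequality forces $\phi^\dagger$ to preserve admissibility (Lemma 6).

Theorem A is then proved by a block matrix computation in one direction and a rank-one test pair in the other. Theorem B is proved separately, using the Fenchel–Moreau theorem. A second proof of Theorem A deduces it from Theorem B by normalizing and perturbing $\phi$.

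Shorter arguments are known for parts of Theorem B. Lesniewski and Ruskai [4, §2.6], following a strategy of Lieb and Ruskai [5], derive inequalities of this type from the Schwarz inequality by expanding a square. They treat one direction, for quantum channels and invertible matrices.

The inversion lemma of Hiai and Petz [3, Lemma 1] gives the equivalence in Theorem B when $X$ and $\phi^\dagger(X)$ are invertible; see [2, §1] and [1, §4]. On that route, singular $\phi^\dagger(X)$ is handled by another kernel lemma [1, Lemma 9]. Singular $X$ and Theorem A then still require further arguments.

### What is new

All four implications are read off from the single identity (3) below. The device is to write $K=XB$ and **hold $B$ fixed, rather than $K$, while $X$ varies**. The gap in the tracial inequality, plus a square, then becomes a *linear* function of $X$. The converse therefore needs only positive definite $X$, where the kernel difficulty disappears.

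This removes the three lemmas above and the Fenchel–Moreau theorem. A weight $S$, which is never inverted, covers both theorems at once and removes the normalization and perturbation of $\phi$. The rank statement in Section 3 also appears to be new.

Two ingredients are borrowed. The choice $A=\phi^\dagger(X)^+\phi^\dagger(K)$ in the forward direction is that of [1] and [4]. The elementary remark on ranges in the converse appears in [6, §1.4] and is also used in [1].

## 2. The proof

Fix a positive map $\phi:M_n\to M_m$ and a matrix $S\ge0$ in $M_m$. Define
$$M(A)=\begin{pmatrix}S&\phi(A)^*\\ \phi(A)&\phi(AA^*)\end{pmatrix},$$
$$\Delta(K,X)=\operatorname{Tr}[SK^*X^+K]-\operatorname{Tr}[\phi^\dagger(K)^*\phi^\dagger(X)^+\phi^\dagger(K)].$$

**Theorem.** *The following are equivalent.*

- **(a)** $M(A)\ge0$ *for all* $A\in M_n$.
- **(b)** $\Delta(K,X)\ge0$ *for all admissible pairs.*
- **(c)** $\Delta(K,X)\ge0$ *for all $K\in M_m$ and all positive definite $X\in M_m$.*

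*Proof.* For $A\in M_n$ and $B\in M_m$, let
$$Q=\begin{pmatrix}B&-I\end{pmatrix}M(A)\begin{pmatrix}B^*\\-I\end{pmatrix}=BSB^*-B\phi(A)^*-\phi(A)B^*+\phi(AA^*).\tag{1}$$
For $X\ge0$, put $K=XB$, $Y=\phi^\dagger(X)$ and $L=\phi^\dagger(K)$. Since $B^*XB=K^*X^+K$, the definition of $\phi^\dagger$ gives
$$\operatorname{Tr}[XQ]=\operatorname{Tr}[SK^*X^+K]-2\operatorname{Re}\operatorname{Tr}[A^*L]+\operatorname{Tr}[A^*YA].\tag{2}$$
If $\operatorname{ran}Y$ contains *either* $\operatorname{ran}A$ *or* $\operatorname{ran}L$, then $A^*L=A^*YY^+L$. In either case, completing the square in (2) gives
$$\boxed{\ \operatorname{Tr}[XQ]=\Delta(K,X)+\operatorname{Tr}\big[(A-Y^+L)^*\,Y\,(A-Y^+L)\big].\ }\tag{3}$$

**(a) ⇒ (b).** Given an admissible pair $(XB,X)$, take $A=Y^+L$. Its range lies in $\operatorname{ran}Y$, so (3) gives $\Delta(K,X)=\operatorname{Tr}[XQ]$. This is nonnegative because $Q\ge0$ by (1).

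**(b) ⇒ (c).** Every pair with $X>0$ is admissible.

**(c) ⇒ (a).** Fix $A$ and $B$, and let $X>0$. Then $K=XB$, like every matrix, is a linear combination of matrices $H$ with $0\le H\le X$. For each such $H$ we have $0\le\phi^\dagger(H)\le Y$, so $\operatorname{ran}\phi^\dagger(H)\subseteq\operatorname{ran}Y$. Hence $\operatorname{ran}L\subseteq\operatorname{ran}Y$, and (3) gives $\operatorname{Tr}[XQ]\ge0$.

This holds for every $X>0$, and $Q$ does not depend on $X$. Therefore $Q\ge0$.

Given $u,v\in\mathbb C^m$ with $v\ne0$, choose $B$ with $B^*v=-u$. By (1),
$$\begin{pmatrix}u\\v\end{pmatrix}^{\!*}M(A)\begin{pmatrix}u\\v\end{pmatrix}=v^*Qv\ge0.\tag{4}$$
For $v=0$ the left side is $u^*Su\ge0$. So $M(A)\ge0$. ∎

**Theorem A is the case $S=\phi(I)$.** Replacing $A$ by $A^*$ turns (a) into the definition of a generalized Schwarz map. Since $\operatorname{Tr}[\phi(I)Z]=\operatorname{Tr}[\phi^\dagger(Z)]$ for all $Z$, condition (b) is the inequality of Theorem A.

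**Theorem B is the case $S=I$.** Here (b) is the inequality of Theorem B. The left side of (4) equals
$$\|u+\phi(A)^*v\|^2+v^*\big(\phi(AA^*)-\phi(A)\phi(A)^*\big)v.$$
This is nonnegative for all $u,v$ exactly when $\phi(AA^*)\ge\phi(A)\phi(A)^*$. So (a) is the Schwarz inequality, with $A^*$ in place of $A$.

This completes the proof of both theorems.

## 3. A by-product: rank two suffices and rank one does not

This section is not needed for Theorems A and B.

**Proposition.**

1. *Conditions (a)–(c) hold as soon as $\Delta(K,X)\ge0$ for all admissible pairs with $\operatorname{rank}X\le2$ and $\operatorname{rank}K\le1$.*
2. *Testing only admissible pairs with $\operatorname{rank}X\le1$ is not sufficient, in either Theorem A or Theorem B.*

*Proof.* 1. Fix $A\in M_n$ and $u,v\in\mathbb C^m$ with $\|v\|=1$. Let $P$ be the orthogonal projection onto $\operatorname{span}\{u,v\}$. For $\varepsilon>0$ take
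$$B=-vu^*,\qquad X=vv^*+\varepsilon P,\qquad K=XB=(1+\varepsilon)B.$$
This pair is admissible and satisfies the rank bounds. Moreover $K=PKP$, and $X$ is positive definite on $\operatorname{ran}P$. So $K$ is again a linear combination of matrices $H$ with $0\le H\le X$.

As before, (3) applies and gives
$$v^*Qv+\varepsilon\operatorname{Tr}[PQ]=\operatorname{Tr}[XQ]\ge0.$$
Since $B^*v=-u$, letting $\varepsilon\to0$ gives (4). By scaling, (4) holds for all $v\neq0$, and (a) follows as before.

2. Let $\phi$ be the transpose on $M_2$. It is positive and unital, so both theorems correspond to $S=I$. Also $\phi^\dagger=\phi$.

If $X=0$, admissibility forces $K=0$, and $\Delta=0$. An admissible pair with $\operatorname{rank}X=1$ has the form $X=t\,vv^*$, $K=vu^*$, with $t>0$ and $\|v\|=1$. Then $\phi^\dagger(X)=t\,\bar v v^{T}$ and $\phi^\dagger(K)=\bar u v^{T}$, so
$$\Delta(K,X)=\frac{\|u\|^2-|v^*u|^2}{t}\ge0.$$
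However, for the matrix unit $A=E_{12}$,
$$\phi(AA^*)-\phi(A)\phi(A)^*=E_{11}-E_{22},$$
which is not positive semidefinite. So (a) fails. ∎

Part 2 explains the extra machinery in the original converse to Theorem A. That proof starts from a rank-one pair, and at such pairs the tracial inequality can hold even when $\phi$ is not a generalized Schwarz map. Semicontinuity is used there to transfer the failure to other pairs. In (3) the left side is linear in $X$, so this step reduces to the fact that a Hermitian matrix with nonnegative trace against every $X>0$ is positive semidefinite.

## References

[1] E. A. Carlen and A. Müller-Hermes, *Characterizing Schwarz maps by tracial inequalities*, Lett. Math. Phys. **113** (2023); arXiv:2203.03433. Numbering follows the arXiv version.

[2] E. A. Carlen and H. Zhang, *Monotonicity versions of Epstein's concavity theorem and related inequalities*, Linear Algebra Appl. **654** (2022); arXiv:2205.02342.

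[3] F. Hiai and D. Petz, *From quasi-entropy to various quantum information quantities*, Publ. Res. Inst. Math. Sci. **48** (2012), 525–542.

[4] A. Lesniewski and M. B. Ruskai, *Monotone Riemannian metrics and relative entropy on noncommutative probability spaces*, J. Math. Phys. **40** (1999), 5702–5724; arXiv:math-ph/9808016.

[5] E. H. Lieb and M. B. Ruskai, *Some operator inequalities of the Schwarz type*, Adv. Math. **12** (1974), 269–273.

[6] E. A. Carlen, *Dynamics and quantum optimal transport: three lectures on quantum entropy and quantum Markov semigroups*, arXiv:2306.10903.

[7] E. A. Carlen, *Inequalities in Matrix Algebras*, Graduate Studies in Mathematics **251**, American Mathematical Society.
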